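\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\gf}{{\mathbb F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\dy}{{\rm DY}}
\newcommand{\rt}{{\rm RT}}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}
\newcommand{\vc}{{\mathbf c}}

\begin{document}

\title{Paley Type Sets from Dickson Polynomials:\\
Existence, Classification and Inequivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A permutation polynomial of $\gf_q$ occasionally maps the nonzero squares onto a new skew Hadamard difference set. Ding, Pott and Wang proved that the Dickson polynomial $\calD_7(x,u)$ gives such a difference set when $q=3^m$ with $m$ odd and $3\nmid m$, and they checked by computer that it is new for $m=5,7$. In this paper, we strengthen their result in three ways. First, we remove the parity condition: for even $m$ the image is a Paley type partial difference set. Second, we prove a converse in every odd characteristic $p$: if $n>1$ is prime to $p$ and $q\ge(6n)^8$, a Dickson permutation polynomial of order $n$ gives a set of either kind if and only if $p=3$ and $n\in\{5,7\}$. Third, for all sufficiently large admissible $m$, we show that the Paley set, the two Ding--Yuan sets, the two Ree--Tits sets and the two sets from $\calD_7$ are pairwise inequivalent, and that the multipliers of the last six are the field automorphisms. This proves the conjectures of Ding, Wang and Xiang and of Ding, Pott and Wang for all but finitely many $m$.
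\end{abstract}

\section{Introduction}\label{sec-intro}

Let $q$ be an odd prime power, and let $D$ be a subset of $\gf_q^*$ of size $(q-1)/2$. It is a {\em skew Hadamard difference set} in $(\gf_q,+)$ if $D\cap(-D)=\emptyset$ and every nonzero element is a difference of two elements of $D$ in $(q-3)/4$ ways. It is a {\em Paley type partial difference set} if $D=-D$ and the number of ways is $(q-5)/4$ for the elements of $D$ and $(q-1)/4$ for the other nonzero elements. In both cases we say that $D$ is of {\em Paley type}. Two sets $D$ and $D'$ are {\em equivalent} if $L(D)=D'+b$ for an automorphism $L$ of $(\gf_q,+)$ and some $b\in\gf_q$. When $D=D'$, such an $L$ is a {\em multiplier} of $D$.

The classical example is the Paley set P of nonzero squares. In 2006, Ding and Yuan~\cite{DY06} obtained further skew Hadamard difference sets $\dy(\pm1)$ in $\gf_{3^m}$ by applying the Dickson polynomials of order $5$ to P. Ding, Wang and Xiang~\cite{DWX07} found the sets $\rt(\pm1)$ in the same way from the Ree--Tits permutation polynomials. Ding, Pott and Wang~\cite{DPW15} then showed that the Dickson polynomials of order $7$ give skew Hadamard difference sets $D_{\pm1}$ when $m$ is odd and $3\nmid m$. For constructions of other kinds, see~\cite{WQWX07,Muzy10,FX12,CF12}.

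The following three problems were left open in~\cite{DPW15}. For even $m$, the image of P under $\calD_7$ was found to be a partial difference set when $m=4,8$, but there was no general proof. Computations suggested that Dickson polynomials of higher order give nothing new. Finally, the seven sets above were found to be pairwise inequivalent for $m=5,7$, and this was conjectured for all larger admissible $m$, extending a conjecture of~\cite{DWX07}. Theoretical inequivalence results are due to Muzychuk~\cite{Muzy10} for his sets in groups of order $q^3$, and to Momihara~\cite{Mom13} for cyclotomic sets. We know of none for the three polynomial families.

In this paper, we solve the first problem completely (Theorem~\ref{thm-main}), the second for orders $n\le q^{1/8}/6$ (Theorem~\ref{thm-conv}), and the third for all sufficiently large $m$ (Theorem~\ref{thm-ineq}). The first is the easiest. We follow the Gauss sum method of~\cite{DWX07,DPW15}, and give a short proof, for every $m$, of the weight inequality in the appendix of~\cite{DPW15}. For the second, we show that a Paley type set forces the traces on a coset of a monodromy group to be close to $\pm1$, and we test this against one element of order $p$. Related families of exponential sums with finite monodromy are classified in~\cite{KT,GR24}, but those classifications do not cover the one-parameter family needed here. For the third, we recover the multiplication of $\gf_{3^m}$ from the terms of highest algebraic degree in the characteristic function of the difference set.

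Section~\ref{sec-pre} collects the facts that we need about Gauss sums, Dickson polynomials and ternary carries. The three theorems are stated and proved in Section~\ref{sec-main}, and Section~\ref{sec-con} lists what remains open. A computation with carries is deferred to Appendix~\ref{sec-app}.

\section{Preliminaries and auxiliary results}\label{sec-pre}

\subsection{Gauss sums and Stickelberger's theorem}

Let $q=p^m$ be odd. Let $\psi$ be the canonical additive character of $\gf_q$, and let $\chi$ be the quadratic character, with $\chi(0)=0$. For a multiplicative character $\rho$, put $g(\rho)=\sum_{x\ne0}\rho(x)\psi(x)$. Then $g(\chi)^2=\chi(-1)q$. Write $\xi_n=e^{2\pi i/n}$, fix a prime $\mathfrak P$ of $\bbZ[\xi_{q-1},\xi_p]$ over $p$, and let $\omega$ be the corresponding Teichm\"uller character. We have
\begin{equation}\label{eqn-stick}
\psi(x)=\frac1{q-1}\sum_{a=0}^{q-2}g(\omega^{-a})\omega^a(x)\quad(x\neq0),
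\qquad v_{\mathfrak P}(g(\omega^{-a}))=w(a),
\end{equation}
where $w(a)$ is the sum of the base $p$ digits of $a$. The second formula is Stickelberger's theorem~\cite[p.~344]{BEW98}.

For a permutation polynomial $f$ of $\gf_q$ with $f(0)=0$, define
$$
D(f):=\{f(x^2):x\in\gf_q^*\},\qquad S_f(\beta):=\sum_{x\in\gf_q}\chi(x)\psi(\beta f(x)).
$$
For $\beta\ne0$ we have $S_f(\beta)=1+2\sum_{y\in D(f)}\psi(\beta y)$. The usual character criterion therefore reads
\begin{equation}\label{eqn-crit}
D(f)\text{ is of Paley type}\iff S_f(\beta)=\pm g(\chi)\text{ for all }\beta\in\gf_q^*.
\end{equation}

\subsection{Dickson polynomials and ternary carries}

The Dickson polynomial $\calD_n(x,u)$ is determined by $\calD_n(z+u/z,u)=z^n+(u/z)^n$. For $u\ne0$, it permutes $\gf_q$ exactly when $\gcd(n,q^2-1)=1$. If $u\neq0$ and $n>1$ is odd and prime to $p$, its critical values are $\pm2u^{n/2}$, and each of them has one simple and $(n-1)/2$ double preimages~\cite{LMT93}. In characteristic $3$,
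$$
\calD_5(x,u)=x^5+ux^3-u^2x,\qquad \calD_7(x,u)=x^7-ux^5-u^2x^3-u^3x.
$$
A polynomial of degree greater than $1$ is {\em indecomposable} if it is not a composition of two polynomials over $\gf_q$ of smaller degree. The following is a standard consequence of the theory of exceptional polynomials; see~\cite{Zie13}.

\begin{lemma}\label{lem-exc}
Let $f$ be an indecomposable permutation polynomial of $\gf_q$ of degree $n$, where $p\nmid n$ and $q>n^4$. Then $f=a\calD_n(x+b,u)+c$ for some $a,b,c,u\in\gf_q$, possibly with $u=0$.
\end{lemma}

The next lemma is a form of the add-with-carry method of~\cite{HHKWX09}.

\begin{lemma}\label{lem-carry}
Let $q=3^m$, and let $e_i$ $(i\in\bbZ_m)$ be nonnegative integers. Then $q-1$ divides $\frac{q-1}2+\sum_{i=0}^{m-1}e_i3^i$ if and only if there are integers $j_i$ $(i\in\bbZ_m)$ with $3j_{i+1}=j_i+1+e_i$. These integers are unique, and $1\le j_i\le(1+\max_re_r)/2$.
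\end{lemma}

\begin{proof}
The system has the unique rational solution $j_i=(q-1)^{-1}\sum_{r=0}^{m-1}(1+e_{i+r})3^r$, and the numerators differ by powers of $3$ modulo $q-1$.
\end{proof}

Put $h(1)=h(3)=0$, $h(2)=h(4)=h(6)=1$, and $h(j)=2$ for all other positive integers $j$.

\begin{lemma}\label{lem-pot}
Suppose that $3j'=j+1+e$, where $1\le j\le13$, $0\le e\le7k$ and $e\equiv k\pmod2$. Then $h(j')-h(j)\le k-1$.
\end{lemma}

\begin{proof}
If $k=0$, then $(j,j')$ is $(2,1)$, $(5,2)$, $(8,3)$ or $(11,4)$, and the claim holds. If $k=1$, then $j'\equiv j\pmod 2$ and $j'\le(j+8)/3$. So $j\in\{1,3\}$ gives $j'\in\{1,3\}$, and $j\in\{2,4,6\}$ gives $j'\in\{2,4\}$. If $k=2$, only $j\in\{1,3\}$ needs attention, and then $j'$ is even and at most $6$. The case $k\ge3$ is trivial.
\end{proof}

\section{Paley type sets from Dickson polynomials}\label{sec-main}

\subsection{The construction}

\begin{theorem}\label{thm-main}
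Let $q=3^m$ with $m\ge1$, and let $f(x)=L_1(x)+L_5(x^5)+L_7(x^7)$, where the $L_d$ are additive polynomials over $\gf_q$. If $f$ permutes $\gf_q$, then $D(f)$ is of Paley type. In particular, if $3\nmid m$ and $u\in\gf_q^*$, then $D_u:=D(\calD_7(x,u))$ is a skew Hadamard difference set for odd $m$ and a Paley type partial difference set for even $m$.
\end{theorem}

\begin{proof}
Let $\beta\ne0$. There are $\gamma_d\in\gf_q$ with $\psi(\beta f(x))=\psi(\gamma_1x)\psi(\gamma_5x^5)\psi(\gamma_7x^7)$ for all $x$. Expand each factor with $\gamma_d\ne0$ by (\ref{eqn-stick}), using the index $a_d$, and set $a_d=0$ if $\gamma_d=0$. After summation over $x$, the surviving terms satisfy
$$
\tfrac{q-1}2+a_1+5a_5+7a_7\equiv0\pmod{q-1},
$$
and they have valuation $w(a_1)+w(a_5)+w(a_7)$. Let $a_{d,i}$ be the digits of $a_d$, and put $k_i=\sum_da_{d,i}$ and $e_i=\sum_dd\,a_{d,i}\le26$. Lemma~\ref{lem-carry} gives carries $j_i\le13$. Summing the inequality of Lemma~\ref{lem-pot} over $i$, we get $\sum_ik_i\ge m$.

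Hence $S_f(\beta)/g(\chi)\in\bbZ[\xi_3]$. This quotient is real since $f$ is odd, and it is nonzero since $S_f(\beta)\equiv1\pmod2$. So it is a nonzero rational integer. We finish as in~\cite{CXS94}: Parseval's identity gives $\sum_{\beta\ne0}|S_f(\beta)|^2=q(q-1)$, so every quotient is $\pm1$, and (\ref{eqn-crit}) applies. For the last assertion, note that $7\nmid q^2-1$ when $3\nmid m$.
\end{proof}

\subsection{Dickson polynomials of other orders}

We now allow any odd characteristic. Since $\calD_{np}(x,u)=\calD_n(x,u)^p$, it is enough to consider orders prime to $p$.

\begin{theorem}\label{thm-conv}
Let $q=p^m$ be odd, and let $f$ be a permutation polynomial of $\gf_q$ of degree $n>1$ with $f(0)=0$. Suppose that $p\nmid n$ and $q\ge(6n)^8$.
\begin{itemize}
\item[(i)] If $f=\calD_n(x,u)$ with $u\ne0$, then $D(f)$ is of Paley type if and only if $p=3$ and $n\in\{5,7\}$.
\item[(ii)] If $f$ is indecomposable and $D(f)$ is of Paley type, then either $D(f)=a{\rm P}$, or $p=3$ and $f=a\calD_n(x,u)$ with $n\in\{5,7\}$. Here $a,u\in\gf_q^*$.
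\end{itemize}
\end{theorem}

We use $\ell$-adic sheaves and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. The following properties of the Fourier transform are due to Deligne and Laumon; see~\cite{Lau87} and~\cite[Sections 7.3--7.4]{Katz90}.

\begin{lemma}\label{lem-ft}
Let $\calG$ be a geometrically irreducible, everywhere tame middle extension sheaf on $\mathbb A^1/\gf_q$, pure of weight $0$ and of generic rank greater than $1$. For $s\in\overline{\gf}_q$, let $n_s$ be the generic rank minus $\dim\calG_s$. Then the Fourier transform of $\calG$ is lisse on $\mathbb G_m$ of rank $\sum_sn_s$, geometrically irreducible, pure of weight $1$, and tame at $0$. Its trace at $\beta\in\gf_q^*$ is $-\sum_y\tr({\rm Frob}_y\mid\calG)\psi(\beta y)$. The wild inertia group at $\infty$ acts through the pairwise distinct characters $\calL_{\psi(s\beta)}$, with multiplicities $n_s$.
\end{lemma}

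We also use two results of Deligne~\cite{Del80} on a lisse sheaf on $\mathbb G_m$ that is pure of weight $0$: its geometric monodromy group has semisimple identity component, and the Frobenius eigenvalues on $H^1_c$ have absolute value at most $\sqrt q$.

\begin{lemma}\label{lem-coset}
Let $f$ be as in Theorem~\ref{thm-conv}, with $n\ge3$ and $D(f)$ of Paley type. Suppose that all ramification indices of $f$ are prime to $p$, and that $0$ is not a critical value. Put $n_0=1$ and $n_s=n-|f^{-1}(s)|$ for $s\in\overline{\gf}_q^{\,*}$. Then $n_s=n_{-s}$ for all $s$. Moreover, there are an irreducible compact group $K\subset U(n)$ and a matrix $\phi\in U(n)$ such that $K$ contains the image of the wild inertia group under $\bigoplus_s\calL_{\psi(s\beta)}^{\oplus n_s}$, and
\begin{equation}\label{eqn-close}
\|(\tr z)^2-1\|<1/32,
\end{equation}
where $\|\cdot\|$ is the $L^2$-norm for the invariant probability measure on $z\in K\phi$.
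\end{lemma}

\begin{proof}
The sheaf $\calG=f_*\calL_\chi$ is a tame middle extension of rank $n$, with the numbers $n_s$ as stated. Its geometric monodromy group is a transitive group of signed permutation matrices. The inertia group at $0$ changes exactly one sign, so the group contains all sign changes and is irreducible. Also $\sum_sn_s=1+\deg f'=n$. By Lemma~\ref{lem-ft} and a constant twist, we obtain a geometrically irreducible lisse sheaf $V$ on $\mathbb G_m$, of rank $n$ and weight $0$, whose trace at each $\beta\in\gf_q^*$ is $S_f(\beta)/g(\chi)=\pm1$.

Let $\Gamma$ be its geometric monodromy group. Choose a maximal compact subgroup $K$ containing the finite image of the wild inertia group at $\infty$, and a basis in which $K$ is unitary. The Frobenius element $\phi_0$ at $\beta=1$ normalizes $\Gamma$. Maximal compact subgroups are conjugate, so some $\phi\in\Gamma\phi_0$ normalizes $K$. By Schur's lemma, $\phi$ is a scalar multiple of a unitary matrix. Since $\det\Gamma$ is finite and $|\det\phi_0|=1$, it is unitary.

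Let $U=V^{\otimes a}\otimes(V^*)^{\otimes b}$ with $a,b\in\{0,2\}$. The trace of Frobenius on $H^2_c(U)$ is
$$
q\tr(\phi\mid U^\Gamma)=q\int_{K\phi}(\tr z)^a\,\overline{(\tr z)}^{\,b}\,dz .
$$
The sheaf $U$ is tame at $0$, and its slopes at $\infty$ are $0$ or $1$. Its Swan conductor is therefore at most $\dim U-\dim U^\Gamma$, and the Euler--Poincar\'e formula gives $\dim H^1_c(U)\le n^{a+b}$. The trace of $U$ is $1$ at each point of $\gf_q^*$. By the trace formula, the integral above differs from $(q-1)/q$ by at most $n^{a+b}/\sqrt q$. Expanding $|(\tr z)^2-1|^2$, we get
$$
\|(\tr z)^2-1\|\le\frac{n^2+1}{q^{1/4}}\le\frac{n^2+1}{36n^2}<\frac1{32}.
$$
In particular $\int(\tr z)^2dz\ne0$. Hence $(V\otimes V)^\Gamma\ne0$, so $V$ is geometrically self-dual and $n_s=n_{-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conv}]
(i) Sufficiency follows from Theorem~\ref{thm-main}. Suppose that $D(f)$ is of Paley type. Since $n$ is prime to $p(q^2-1)$, it is prime to $6$. Apply Lemma~\ref{lem-coset}. For any $p$-th root of unity $\zeta$, the group $K$ contains an element $\gamma$ with eigenvalues $1,\zeta,\zeta^{-1}$ of multiplicities $1,\frac{n-1}2,\frac{n-1}2$.

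Put $t_i(z)=\tr(\gamma^iz)$, and let $s_i(z)\in\{1,-1\}$ be nearest to $t_i(z)$. Then $|t_i+s_i|\ge1$, so $\|t_i-s_i\|<1/32$ by (\ref{eqn-close}). Schur orthogonality gives
$$
\int_{K\phi}\tr(Az)\overline{\tr(Bz)}\,dz=\frac{\tr(AB^*)}{n}
$$
for all matrices $A$ and $B$. In particular $\|t_i\|=1$.

Suppose that $p=3$, and take $\zeta\ne1$. Then $1+\gamma+\gamma^2$ is three times a projection of rank one. The sum $s_0+s_1+s_2$ is always odd, so
$$
\frac3{\sqrt n}=\|t_0+t_1+t_2\|\ge1-\frac3{32}.
$$
This gives $n<11$, and hence $n\in\{5,7\}$.

Suppose that $p\ge5$. We may choose $\zeta$ with $c={\rm Re}\,\zeta\in[\frac14,\frac34]$. Indeed, $\xi_p$ will do for $p=5,7$, and the admissible arc is longer than $2\pi/11$. Then
$$
\int(t_0-t_1)\overline{(t_2-t_1)}\,dz=\frac{n-1}{n}\cdot2c(c-1)\le-\frac3{10}.
$$
Replacing each $t_i$ by $s_i$ changes this integral by at most $8/32$. This is impossible, because $(s_0-s_1)(s_2-s_1)\ge0$ everywhere.

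(ii) By Lemma~\ref{lem-exc}, $f=a(\calD_n(x+b,u)-\calD_n(b,u))$, and $n$ is odd. Suppose that $0$ is a critical value. Then $f=a(x-x_0)r(x)^2$ with $x_0\in\gf_q$ and $r\in\gf_q[x]$. As $f$ is a permutation fixing $0$, we have $x_0=0$ and $D(f)=a{\rm P}$. Otherwise, Lemma~\ref{lem-coset} shows that the set of critical values is closed under negation. This excludes $u=0$, for which there is only one critical value. For $u\ne0$ it gives $\calD_n(b,u)=0$, so $b=0$ and (i) applies.
\end{proof}

\subsection{Inequivalence of the skew Hadamard difference sets}

Let $q=3^m$ with $m$ odd, let $\alpha=3^{(m+1)/2}$, and let $u=\pm1$. The Ree--Tits polynomial is $\calR_u(x)=x^{2\alpha+3}+ux^\alpha-x$. In the notation of~\cite{DWX07},
$$
{\rm P}=D(x),\qquad\dy(u)=D(\calD_5(x,-u)),\qquad\rt(u)=D(\calR_u).
$$
In all three families, other nonzero values of the parameter give sets equivalent to those with $u=\pm1$~\cite{DWX07,DPW15}.

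\begin{theorem}\label{thm-ineq}
Let $m$ be odd and sufficiently large ($m>10^{16}$ is enough). Then {\rm P}, $\dy(1)$, $\dy(-1)$, $\rt(1)$, $\rt(-1)$, and also $D_1$ and $D_{-1}$ if $3\nmid m$, are pairwise inequivalent. The multiplier group of each of these sets other than {\rm P} is ${\rm Gal}(\gf_q/\gf_3)$.
\end{theorem}

The main task is to show that an equivalence has the form $y\mapsto ay^{3^i}$. In the rest of this section, $m>10^{16}$ and $f$ is one of the polynomials defining these sets.

\paragraph{The functional attached to $f$.}
Let $Y_i$ $(i\in\bbZ_m)$ be the function $y\mapsto y^{\alpha^i}$, so that $Y_i^3=Y_{i+2}$. The monomials $Y^k$ with $k\in\{0,1,2\}^{\bbZ_m}$ form a basis of the functions $\gf_q\to\gf_q$. Filtering by the degree $|k|=\sum k_i$, we obtain the graded algebra
$$
T=\gf_q[Y_0,\ldots,Y_{m-1}]/(Y_0^3,\ldots,Y_{m-1}^3).
$$
Its linear part $T_1$ is the space of additive maps of $\gf_q$. For a function $F$, put
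$$
\Lambda_f(F)=-\sum_{x\in\gf_q}\chi(x)F(f(x))\in\gf_q .
$$
For $f=x$, the only monomial not killed by $\Lambda_f$ is $Y_0\cdots Y_{m-1}$.

For the other $f$ we use the matrices in Table~\ref{tab-mat}. They act on row vectors, and basis vectors not listed are sent to $0$. The vectors $\va_i,\vb_i,\vc_i$ have {\em levels} $0,1,2$, respectively, and $M_d$ raises the level by $d-1$. For a word $k$ in the digits $0,1,2$, let $M_k$ be the corresponding product. An exponent vector is regarded as a cyclic word by listing its positions in {\em reading order}. This order is $0,1,2,\ldots$ for $\calR_u$, and $0,2,4,\ldots$ for the Dickson polynomials.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}\hline
$f$ & $M_0$ & $M_1$ & $M_2$\\ \hline
$\calR_u$ & $\vb_1\mapsto u\va_1,\ \vc_1\mapsto u\vb_1$ &
$\va_1\mapsto-\va_1,\ \vb_1\mapsto u\vb_1,\ \vc_1\mapsto\vc_1$ &
$\va_1\mapsto\vb_1,\ \vb_1\mapsto\vc_1$\\ \hline
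$\calD_5(x,u)$ & $\vb_1\mapsto u\va_1,\ \vb_2\mapsto\va_1,$ &
$\va_1\mapsto-\va_1,\ \vb_2\mapsto u\vb_2$ &
$\va_1\mapsto\vb_1,\ \vb_1\mapsto\vc_1$\\
 & $\vc_1\mapsto\vb_2$ & & \\ \hline
$\calD_7(x,u)$ & $\vb_1,\vb_2,\vb_3\mapsto\va_1,$ &
$\va_1\mapsto\va_2-u\va_1,\ \va_2\mapsto-u\va_2,$ &
$\va_1\mapsto-u\vb_1,\ \va_2\mapsto\vb_2,$\\
 & $\vc_1\mapsto u\vb_3,\ \vc_2\mapsto\vb_3$ &
$\vb_1\mapsto\vb_1,\ \vb_2\mapsto-\vb_1,$ &
$\vb_2\mapsto\vc_1,\ \vb_3\mapsto u\vc_2$\\
 & & $\vb_3\mapsto-\vb_3,\ \vc_1\mapsto\vc_2$ & \\ \hline
\end{tabular}
\caption{Matrices of sizes $3$, $4$ and $7$.}\label{tab-mat}
\end{table}

\begin{lemma}\label{lem-trace}
Let $f\ne x$. Then $\Lambda_f(Y^k)=0$ if $|k|<m$, and $\Lambda_f(Y^k)=\tr M_k$ if $|k|=m$ and $k\ne(1,\ldots,1)$.
\end{lemma}

The proof is in Appendix~\ref{sec-app}. Thus $\Lambda_f$ induces a linear functional $\lambda_f$ on $T_m$, which we extend by zero to the other degrees. For $f\neq x$ we also define $\mu(Y^k)=\tr M_k$. This functional agrees with $\lambda_f$ on all monomials except possibly $Y_0\cdots Y_{m-1}$.

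\paragraph{The defect of a subspace.}
For a nonzero functional $\lambda$ on $T_m$ and a subspace $W\subset T_1$, define
$$
\delta_\lambda(W)=\max\{d:\lambda(W^dT)\ne0\}-\dim W.
$$
For a coordinate subspace $E_I=\langle Y_i:i\in I\rangle$ this becomes
\begin{equation}\label{eqn-coord}
\delta_\lambda(E_I)=\max\Big\{\sum_{i\in I}(k_i-1):\lambda(Y^k)\ne0\Big\}.
\end{equation}

Let $T^*$ be the analogous algebra on the dual space of $T_1$, with dual variables $Z_i$. Letting $Y_i$ act as $\partial/\partial Z_i$ gives a perfect pairing of $T_m$ with $T_m^*$, under which $\lambda$ corresponds to $\Pi=\sum_k\lambda(Y^k)Z^k/\prod_i k_i!$. Define $\lambda^*$ on $T^*_m$ by $F\Pi=\lambda^*(F)\prod_iZ_i^2$. Up to a nonzero scalar, $\lambda^*$ does not depend on the basis of $T_1$. In a basis adapted to $W$, formula (\ref{eqn-coord}) and $\sum_i(k_i-1)=0$ give
\begin{equation}\label{eqn-dual}
\delta_\lambda(W)=\delta_{\lambda^*}(W^\perp).
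\end{equation}
Note that $\mu^*$ is the trace functional of the {\em dual triple} $(-M_2,M_1,M_0)$.

In Lemmas~\ref{lem-words}--\ref{lem-lex}, $(M_0,M_1,M_2)$ is a triple from Table~\ref{tab-mat} or its dual, $\mu$ is its trace functional, and $\lambda$ is any functional that agrees with $\mu$ on all monomials except possibly $Y_0\cdots Y_{m-1}$. For a digit $d$ and a word $l=l_1\cdots l_s$, put
$$
N_d(X)=\sum_{e=0}^{2-d}M_{d+e}X^e,\qquad N_l=N_{l_1}(X_1)\cdots N_{l_s}(X_s).
$$
We extend $N$ linearly to combinations of words of equal length. When a word is placed on $\bbZ_m$, each variable is indexed by its position. For $F\in T$ and a word $l$ covering $\bbZ_m$, we then have
\begin{equation}\label{eqn-pair}
\mu(FY^l)=\langle F,\tr N_l\rangle,\qquad\text{where }
\Big\langle\sum_eF_eY^e,\sum_e\Theta_eX^e\Big\rangle=\sum_eF_e\Theta_e .
\end{equation}
If $l$ contains the digit $2$, the same formula holds for $\lambda$.

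\begin{lemma}\label{lem-words}
There are a vector $v\neq0$ with $vM_1=\pm v$ and $vM_2=0$, and combinations of words $R$ and $Q$ of lengths at most $6$ and $9$, with the following properties.
\begin{itemize}
\item[(i)] Every word in $R$ contains a $2$, every row of $N_R$ is a polynomial multiple of $v$, and $vN_R=\pm v$.
\item[(ii)] $vN_Q=\pm X_jv$ for one position $j$ of $Q$, called its marked position.
\item[(iii)] Consider a block of positions in reading order that extends at least $21$ places on each side of a position $j$. For every matrix $A$, there is a combination $l$ of words on this block, each containing a $2$, such that $N_l=X_j\Theta$, where $\Theta$ is free of $X_j$ and has constant term $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $H=(11)-u(10)\cdot0-u(02)$, that is, $H=(11)-u(02)$, and let juxtaposition denote concatenation. Direct multiplication verifies (i) and (ii) for the following choices.
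\begin{center}
\begin{tabular}{lllll}\hline
triple & $v$ & $R$ & $Q$ & $vN_Q$\\ \hline
$\calR_u$ & $\vc_1$ & $(0022)$ & $(01)-u(10)$ & $X_1v$\\
$\calR_u$, dual & $\va_1$ & $(0022)$ & $(01)+u(10)$ & $X_1v$\\
$\calD_5$ & $\vb_2$ & $(0220)$ & $(0210)$ & $X_3v$\\
$\calD_5$, dual & $\va_1$ & $(0022)$ & $(0012)$ & $X_3v$\\
$\calD_7$ & $\vb_1$ & $(02111)$ & $(0022)(0021)$ & $-X_2v$\\
$\calD_7$, dual & $\va_2$ & $(0022)H$ & $(02)(00022)H$ & $-X_3v$\\ \hline
\end{tabular}
\end{center}
For example, in the last two rows the successive factors of $Q$ act as
$$
\vb_1\mapsto X_2\vc_1\mapsto-X_2\vb_1\qquad\text{and}\qquad
\va_2\mapsto-\va_1\mapsto-uX_3\va_1\mapsto-X_3\va_2 .
$$

For (iii), we first check that each triple in Table~\ref{tab-mat}, and hence its dual, is irreducible. The matrix $M_0^2$ has rank one with image $\langle\va_1\rangle$, and $\va_1$ generates the whole space. It remains to see that a nonzero column of $M_0^2$ generates all columns under left multiplication. In the dual basis, for $\calD_7$ we obtain successively
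$$
u\vc_1^*+\vc_2^*,\quad\vc_1^*,\quad\vb_2^*,\quad\vb_3^*,\quad\va_2^*,\quad\va_1^*,\quad\vb_1^*+\vb_2^*+\vb_3^*.
$$
In the other two cases we obtain $\vc_1^*,\vb_1^*,\va_1^*$, and for $\calD_5$ also $u\vb_1^*+\vb_2^*$.

The constant term $N_R(0)$ has rank one. By irreducibility, the matrices $M_kN_R(0)M_{k'}$, with $k$ and $k'$ of length at most $6$, span all matrices. Take $l=kR1\cdots1Q1\cdots1k'$, with the marked position at $j$. Since $vN_1=\pm v$, we have $N_l=\pm X_jN_kN_RN_{k'}$. Linear combinations of these $l$ give (iii).
\end{proof}

We call subsets of $\bbZ_m$ {\em separated} if points in different subsets have cyclic distance greater than $100$. We identify an element of $T_1$ with its vector of coefficients, so that we may speak of its support and its restriction to a set of positions. Write $\partial_j=\partial/\partial Y_j$.

\begin{lemma}\label{lem-tail}
Let $W'\subset W\subset T_1$ with $\dim W/W'=b$, and let $G_0$ be the support of $W'$. Suppose that $G_0,G_1,\ldots,G_{2b}$ are separated, and that for each $i\ge1$ the restriction of $W$ to $G_i$ has kernel $W'$. If $b=0$, suppose that some position is separated from $G_0$. Then $\delta_\lambda(W)\ge\delta_\mu(W')+b$.
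\end{lemma}

\begin{proof}
Take $F'\in(W')^d$ and a word $l$ with $\mu(F'Y^l)\ne0$ and $d$ maximal. Suppose first that $b>0$, and let $w_1,\ldots,w_b$ span $W$ modulo $W'$. For each $i\geq1$, the $\partial_j$ with $j\in G_i$ span the dual of $W/W'$. By multilinearity, there are $j_i\in G_i$ such that $\partial_{j_1}\cdots\partial_{j_{2b}}(w_1^2\cdots w_b^2)$ is a nonzero constant $c$. Put $F=w_1^2\cdots w_b^2F'$, so that $\partial_{j_1}\cdots\partial_{j_{2b}}F=cF'$.

The blocks of length $43$ centered at the $j_i$ are disjoint and avoid $G_0$. On each block, replace the subword $l'$ of $l$ by the combination from Lemma~\ref{lem-words}(iii) with $A=M_{l'}$. The resulting trace is $X_{j_1}\cdots X_{j_{2b}}\Theta$, where $\Theta$ is free of the $X_{j_i}$ and agrees with $\tr N_l$ when the variables in the blocks are set to zero. Since $F'$ involves no position in the blocks,
$$
\langle F,X_{j_1}\cdots X_{j_{2b}}\Theta\rangle=c\langle F',\Theta\rangle=c\,\mu(F'Y^l)\ne0 .
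$$
By (\ref{eqn-pair}), $\lambda(FT)\ne0$, and $F\in W^{d+2b}$ as required.

If $b=0$, apply the same argument to $F=Y_jF'$ with a single position $j$ separated from $G_0$. It shows that $\lambda(F'T)\ne0$.
\end{proof}

An {\em arc} is a set of consecutive elements of $\bbZ_m$. In reading order it consists of one block for $\calR_u$, and of at most two blocks for the Dickson polynomials.

\begin{lemma}\label{lem-lex}
Let $G_0,\ldots,G_s$ be separated, where $s\ge1$ and $G_0$ is an arc. Suppose that $W\subset T_1$ restricts injectively to $G_0$, vanishes on the $50$ positions following $G_0$, and has rank at least $s$ on each of $G_1,\ldots,G_s$. Then $\delta_\lambda(W)\ge s$.
\end{lemma}

\begin{proof}
The {\em pivot} of a nonzero $w\in W$ is the last position of $G_0$ in its support. There are $r=\dim W$ pivots. They define a flag $W_1\subset\cdots\subset W_r$, where $W_i$ is spanned by the vectors with one of the first $i$ pivots. The {\em type} of a nonzero functional on $W$ is the least $i$ such that it is nonzero on $W_i$.

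An $s$-dimensional space of functionals contains $s$ different types. So we can choose $\eta_a\in\langle\partial_j:j\in G_a\rangle$, for $1\le a\le s$, whose types $i_a$ are distinct. Complete them to a basis of $W^*$ containing one functional of each type. The dual basis satisfies $w_i\in W_i\setminus W_{i-1}$. Put $F'=w_1\cdots w_r$ and $F=w_{i_1}\cdots w_{i_s}F'$. Then $\eta_1\cdots\eta_sF=\pm F'$.

Given $j_a\in G_a$, form a combination of words as follows. Put $0$ at the pivots, a copy of $R$ immediately after each block of $G_0$, a copy of $Q$ with its marked position at each $j_a$, and $1$ elsewhere. By Lemma~\ref{lem-words}, its trace is $\pm X_{j_1}\cdots X_{j_s}\Theta$, where $\Theta$ is independent of the $j_a$ and involves only positions in $G_0$ and in the copies of $R$. As $F'$ does not involve the latter, we may set all variables outside $G_0$ to zero when computing $\langle F',\Theta\rangle$.

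Order exponent vectors on $G_0$ lexicographically, and let $e$ be the indicator vector of the pivots. Then $e$ is the smallest exponent in $F'$. On the other hand, $vM_1=\pm v$ and $vM_2=0$, so in any word $k$ with $vM_k\ne0$ the first digit other than $1$, if there is one, is $0$. Together with $vN_R=\pm v$, this shows that $e$ is the largest exponent in $\Theta$. Hence $\langle F',\Theta\rangle\ne0$. It follows that $\langle\partial_{j_1}\cdots\partial_{j_s}F,\Theta\rangle\ne0$ for some choice of the $j_a$. By (\ref{eqn-pair}), $\lambda(FT)\ne0$, and $F\in W^{r+s}$.
\end{proof}

Put $\kappa(x)=0$, $\kappa(\calR_u)=2$, and $\kappa(f)=4$ for the Dickson polynomials. Let $J=\{0,1,\ldots,(m-1)/2\}$.

\begin{lemma}\label{lem-kappa}
We have $\delta_{\lambda_f}(E_I)\le\kappa(f)$ for every arc $I$. If $f\ne x$, then $\delta_\mu(E_J)=\kappa(f)$.
\end{lemma}

\begin{proof}
The case $f=x$ is clear. Otherwise, if $M_k\ne0$, then $\sum(k_i-1)\le2$ on every block, because there are only three levels. The upper bounds follow from (\ref{eqn-coord}). By Lemma~\ref{lem-words}(iii), the matrices $M_k$ of any fixed length at least $43$ span all matrices. Hence the matrix unit $\va_1\mapsto\vc_1$ is a combination of such $M_k$ with $\sum(k_i-1)=2$. Use it on the blocks of $J$, and use the matrix unit $\vc_1\mapsto\va_1$ on the complementary blocks. The product has trace $1$, so some word with nonzero trace attains the bound.
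\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ineq}]
Suppose that $L(D(f))=D(f')+b_0$. We may assume that $f\ne x$ and $\kappa(f)\ge\kappa(f')$, and we must show that $f=f'$ and that $L$ is a field automorphism. Since $\Lambda_f(Y_0)=\Lambda_{f'}(Y_0)=0$, both sets have sum zero. Their size is prime to $3$, so $b_0=0$. Consequently $\Lambda_{f'}(F)=\Lambda_f(F\circ L)$ for all $F$.

Write $\tau$ for the automorphism $y\mapsto y^\alpha$. We regard elements of $T_1$ as polynomials in $\tau$, multiplied by composition, so that $Y_i=\tau^i$ and $\tau c=c^\alpha\tau$. Multiplication by $\tau$ on either side shifts the support by one. Put $\lambda=\lambda_f$ and $W_I=\langle\tau^iL:i\in I\rangle$. By Lemma~\ref{lem-kappa}, for every arc $I$,
\begin{equation}\label{eqn-small}
\delta_\lambda(W_I)=\delta_{\lambda_{f'}}(E_I)\le\kappa(f')\le4 .
\end{equation}

{\em Step 1. There is a polynomial $A\ne0$ in $\tau$, of degree at most $4$, such that $AL$ has fewer than $10^4$ terms.}

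Let $W=W_{\{0,\ldots,4\}}$. Choose a maximal separated family of $5$-element sets, to each of which $W$ restricts injectively. If there were ten of them, Lemma~\ref{lem-tail} with $W'=0$ would contradict (\ref{eqn-small}). So they contain at most $45$ positions. By maximality, some nonzero element of $W$ is supported within distance $100$ of these positions, and $45\cdot201<10^4$.

\smallskip
{\em Step 2. The support of $AL$ lies in an arc of size $n_1=2\cdot10^7$.}

Otherwise there are two points $s_1\ne s_2$ of the support, each followed by $2000$ zero coefficients. Let $W=\langle\tau^iAL:0\le i<1000\rangle$. For $a=1,2$, the restriction of $W$ to $[s_a,s_a+999]$ is bijective, since its matrix is triangular with nonzero diagonal. Also $W$ vanishes on the next $50$ positions. Take the first of these arcs as $G_0$, and take nine separated $9$-element subsets of the second. Lemma~\ref{lem-lex} gives $\lambda(W^{1009}T)\ne0$. But $W\subset W_I$ for an arc $I$ of size $1004$, contrary to (\ref{eqn-small}).

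\smallskip
{\em Step 3. The map $L$ has only one term, and $\kappa(f)=\kappa(f')$.}

Choose $A\ne0$ of least degree $b\le4$ such that $AL$ is supported in an arc of size $n_1$. By minimality, $A$ has nonzero constant term. Since $\tau$ preserves $D(f)$, we may replace $L$ by $L\tau^s$. We may thus assume that $B=AL$ has nonzero constant term and degree $b'<n_1$. Put
$$
r=|J|-b',\qquad I=[0,r+b-1],\qquad W'=\langle\tau^iB:0\le i<r\rangle .
$$
Then $W'$ has codimension $b$ in $W_I$ and codimension $b'$ in $E_J$.

We claim that an element of $W_I$ vanishing at $b$ consecutive positions outside $J$ belongs to $W'$. By division with remainder, we may take the element to be $CL$ with $\deg C<b$. Suppose that $C\ne0$. The $b+1$ polynomials $C,\tau C,\ldots,\tau^bC$ are dependent modulo left multiples of $A$. So $A_1C=C_1A$ for some $C_1$ and some $A_1\ne0$ of degree at most $b$. Let $i_0$ and $i_1$ be the lowest and highest exponents in $A_1$. The exponents in $C_1$ lie between them, so $A_1(CL)=C_1B$ is supported in $[i_0,i_1+b']$. Therefore any $i_1-i_0+1$ consecutive coefficients of $CL$ in $[b'+1,m-1]$ satisfy a semilinear relation in which both the first and the last occur. Since $b$ consecutive ones vanish, all of them vanish. Thus $CL$ is supported in $[0,b']$, which contradicts the choice of $A$ and proves the claim.

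Similarly, an element of $(W')^\perp$ satisfies on $J$ a recurrence of order $b'$ with nonzero extreme coefficients. If it vanishes at $b'$ consecutive positions of $J$, it belongs to $E_J^\perp$.

Since $m>10^{16}$, both $J$ and its complement have room for $2n_1$ arcs of size $n_1$ that are separated from each other and from the other half of $\bbZ_m$. We can therefore apply Lemma~\ref{lem-tail} to $W'\subset W_I$ and, with the dual triple, to $E_J^\perp\subset(W')^\perp$. Using (\ref{eqn-dual}), (\ref{eqn-small}) and Lemma~\ref{lem-kappa}, we get
\begin{align*}
\kappa(f')\ge\delta_\lambda(W_I)&\ge\delta_\mu(W')+b=\delta_{\mu^*}((W')^\perp)+b\\
&\ge\delta_{\mu^*}(E_J^\perp)+b'+b=\kappa(f)+b'+b .
\end{align*}
Hence $b=b'=0$ and $\kappa(f)=\kappa(f')$.

\smallskip
{\em Step 4. Comparison of coefficients.}

We now have $L=a\tau^s$ and $D(f')=aD(f)$. Moreover, $f$ and $f'$ are both Ree--Tits polynomials or both Dickson polynomials. Thus $\lambda_{f'}(Y^k)=Y^k(a)\lambda_f(Y^k)$ whenever $|k|=m$. Table~\ref{tab-mat} gives the following values, where words are in reading order and $1^r$ denotes $r$ ones.
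\begin{center}
\begin{tabular}{llll}\hline
$\calR_u$ & $201^{m-2}:\ 1-u$ & $021^{m-2}:\ 1+u$ & \\
$\calD_5(x,u)$ & $21^{m-2}0:\ 0$ & $201^{m-2}:\ -u$ & $20201^{m-4}:\ -1$\\
$\calD_7(x,u)$ & $21^{m-2}0:\ -u$ & $11121^{m-5}0:\ 1$ & \\ \hline
\end{tabular}
\end{center}
The zero values distinguish $\calR_1$ from $\calR_{-1}$, and order $5$ from order $7$.

In each remaining case, both values are $\pm1$ at some word consisting of ones and a cyclically adjacent pair $0,2$. For this word, $Y^k(a)$ is a Galois conjugate of $\chi(a)a^{\pm(\theta-1)}$, where $\theta=\alpha$ for $\calR_u$ and $\theta=3$ otherwise. So $a^{\theta-1}=\pm1$. Since $-1$ is a nonsquare, $a^\theta=a$ and $a=\pm1$. As $m$ is odd, it follows that $\lambda_{f'}=a\lambda_f$. In the Ree--Tits case we already have $f=f'$, so $a=1$. In the Dickson case, the last entry of the row gives $a=1$, and the entry $-u$ then gives $f=f'$.
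\end{proof}

\section{Conclusions}\label{sec-con}

We showed that $\calD_7(x,u)$ gives a Paley type set in $\gf_{3^m}$ whenever it is a permutation. Among Dickson permutations of small order prime to $p$, only the orders $5$ and $7$ in characteristic $3$ give such sets beyond the Paley set itself. We also proved that the known polynomial families are distinct for large $m$. We end with some remarks.
\begin{itemize}
\item[(1)] The bound on $m$ in Theorem~\ref{thm-ineq} has not been optimized, and it is far beyond computation. The conjectures of~\cite{DWX07,DPW15} remain open for the finitely many values $7<m\le10^{16}$.
\item[(2)] A field automorphism has nonzero fixed points. So for large odd $m$, none of the six sets other than P is equivalent to a union of cosets of a nontrivial subgroup of $\gf_q^*$. This distinguishes them from cyclotomic constructions such as~\cite{FX12}.
\item[(3)] Theorem~\ref{thm-conv} does not cover orders $n>q^{1/8}/6$. It would also be of interest to extend part (ii) to decomposable polynomials and to degrees divisible by $p$.
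\end{itemize}

\appendix
\section{Appendix}\label{sec-app}

Here we prove Lemma~\ref{lem-trace}. We use $\chi(x)=x^{(q-1)/2}$, and the fact that $-\sum_{x\ne0}x^e$ is $1$ if $q-1$ divides $e$ and is $0$ otherwise.

\paragraph{I. The Dickson polynomials.}
Let $f=\calD_n(x,u)$ with $n\in\{5,7\}$. Number the digits of $k$ in reading order, so that $Y^k(f(x))=\prod_i(f(x)^{k_i})^{3^i}$. Choose a term $x^{e_i}$ from each $f^{k_i}$. By Lemma~\ref{lem-carry}, $\Lambda_f(Y^k)$ is a sum over closed walks $(j_i)$ in $\{1,\ldots,n\}$ with $3j_{i+1}=j_i+1+e_i$. Each step is weighted by the coefficient of $x^{e_i}$ in $f^{k_i}$, which lies in $\gf_3$.

By Lemma~\ref{lem-pot}, there are no such walks if $|k|<m$. If $|k|=m$, every step must be {\em tight}, that is, $h(j_{i+1})-h(j_i)=k_i-1$. So $\Lambda_f(Y^k)$ is the trace of the product of the matrices of tight steps. For the digit $0$, these steps are $[2]\mapsto[1]$ and $[5]\mapsto[2]$.

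For $n=7$ we have $f^2=x^{14}+ux^{12}-x^{10}-ux^4+x^2$, and the other tight steps are
\begin{align*}
1:\quad&[1]\mapsto[3]-u[1],\quad[2]\mapsto-[2],\quad[3]\mapsto-u[3],\\
&[4]\mapsto[4]-u[2],\quad[6]\mapsto-u[4],\quad[7]\mapsto[5];\\
2:\quad&[1]\mapsto-u[2]-[4],\quad[2]\mapsto u[5],\quad[3]\mapsto[2]+[6],\quad[4]\mapsto-[5],\quad[6]\mapsto[7].
\end{align*}
We obtain Table~\ref{tab-mat} in the basis $\va_1=[1]$, $\va_2=[3]$, $\vb_1=[2]+u[4]$, $\vb_2=[2]+[6]$, $\vb_3=[2]$, $\vc_1=u[5]+[7]$, $\vc_2=[5]$.

For $n=5$ we have $f^2=x^{10}-ux^8-x^6+ux^4+x^2$, and the other tight steps are
\begin{align*}
1:\quad&[1]\mapsto-[1],\quad[2]\mapsto u[2],\quad[3]\mapsto[3],\quad[4]\mapsto-[2];\\
2:\quad&[1]\mapsto u[2]+[4],\quad[3]\mapsto[2]-u[4],\quad[4]\mapsto[5].
\end{align*}
The state $3$ is entered only by its loop, so it contributes only to $k=(1,\ldots,1)$. On the other states, take $\va_1=[1]$, $\vb_1=u[2]+[4]$, $\vb_2=[2]$, $\vc_1=[5]$.

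\paragraph{II. The Ree--Tits polynomials.}
Write $(e,e')$ for $x^{e+e'\alpha}$. Then
$$
f=(3,2)+u(0,1)-(1,0),\qquad f^2=(6,4)-u(3,3)+(4,2)+(0,2)+u(1,1)+(2,0).
$$
Choosing the term $(e_i,e_i')$ from $f^{k_i}$ gives the total exponent $\sum_i(e_i+e'_{i-1})\alpha^i$. Since $\alpha^2\equiv3\pmod{q-1}$, Lemma~\ref{lem-carry} gives carries with $3r_{i+2}=r_i+1+e_i+e'_{i-1}$ and $1\le r_i\le5$. Take $(j,j')=(r_i+e'_{i-1},r_{i+1})$ as the state at position $i$, and abbreviate it to $jj'$. Then $\Lambda_f(Y^k)$ is a weighted sum over closed walks with steps
$$
(j,j')\longmapsto\Big(j'+e',\ \frac{j+1+e}3\Big),\qquad1\le j\le9,\quad1\le j'\le5 .
$$
The following table lists the successors of a set $\Sigma$ of fifteen states, for each digit. It shows that no step leaves $\Sigma$.
\begin{center}
\begin{tabular}{c|lll||c|lll}\hline
state & $0$ & $1$ & $2$ & state & $0$ & $1$ & $2$\\ \hline
11 & & 11 & 21, 32 & 42 & & 22 & 32, 43\\
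12 & & 21 & 31, 42 & 43 & & 32 & 42, 53\\
21 & 11 & 21, 32 & 31, 42, 53 & 52 & 22 & 32, 43 & 42, 53, 64\\
22 & 21 & 31, 42 & 41, 52, 63 & 53 & 32 & 42, 53 & 52, 63, 74\\
31 & & & 12 & 63 & & & 33\\
32 & & & 22 & 64 & & & 43\\
33 & & & 32 & 74 & & 43 & 53, 64\\
41 & & 12 & 22, 33 & & & & \\ \hline
\end{tabular}
\end{center}

Each word in Lemma~\ref{lem-trace} contains a $0$. A step with digit $0$ ends in $\Sigma$ unless it starts at $25$, $81$ or $82$. The state $25$ has no predecessor, since $e'\le1$ forces $e\le2$. The state $81$ has none, since $e\le1$ forces $e'\le2$. The only predecessor of $82$ is $25$. Hence all the closed walks that we need lie in $\Sigma$.

Give height $0$ to $11$, height $1$ to $21,32$, height $2$ to $22,31,42,53$, and height $3$ to the other states. By the table, a step with digit $d$ raises the height by at most $d-1$. As before, there are no closed walks if $|k|<m$, and all steps are tight if $|k|=m$. No tight step leaves $12$, $33$, $43$, $63$ or $64$, and the tight steps from $31$, $41$ and $74$ lead to these states. After deleting all eight, we are left with
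\begin{align*}
0:\quad&[21]\mapsto[11],\quad[22]\mapsto[21],\quad[52]\mapsto[22],\quad[53]\mapsto[32];\\
1:\quad&[11]\mapsto-[11],\quad[21]\mapsto[32]+u[21],\quad[22]\mapsto[42],\\
&[42]\mapsto-[22],\quad[53]\mapsto[53]+u[42];\\
2:\quad&[11]\mapsto[32]+u[21],\quad[21]\mapsto[53]-u[42],\quad[32]\mapsto[22],\\
&[22]\mapsto-u[52],\quad[53]\mapsto[52].
\end{align*}
The vectors $\va_1=[11]$, $\vb_1=[32]+u[21]$ and $\vc_1=[22]-[42]+u[53]$ span an invariant subspace, on which the action is that of Table~\ref{tab-mat}. The quotient has basis $[22],[21],[42],[52]$. On it, each of the three matrices maps $\langle[22]\rangle$ into $\langle[21],[42],[52]\rangle$, and the latter space into the former. Since $m$ is odd, the quotient contributes nothing to the trace. This proves Lemma~\ref{lem-trace}. \qed

\end{document}
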